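\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\Zb}{\bar Z}
\newcommand{\Wb}{\overline W}
\newcommand{\Boxw}{\widetilde\Box}
\newcommand{\Hw}{\tilde H}
\newcommand{\Gw}{\tilde G}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Rre}{Re}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\begin{abstract}
Let $p$ be a subharmonic polynomial on $\C$ that is not harmonic, let $\tau>0$,
and put $\Zb=e^{-\tau p}\frac{\p}{\p\bar z}e^{\tau p}$, $\Box=\Zb\Zb^*$ and
$\Boxw=\Zb^*\Zb$. We show that one integration in time converts pointwise
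bounds for the heat kernel of $\Box$ into pointwise bounds for the heat kernel
and the relative heat kernel of $\Boxw$. This gives a one-page derivation of two
theorems of Raich from the bound that he takes as input. We also show that this
input and both theorems are false as printed unless $\triangle p$ is constant.
We prove corrected versions, with the decay measured in the Agmon metric, for
every $p$, for all derivatives, and uniformly in $\tau$.
\end{abstract}

\title[Pointwise Estimates of Heat Kernels in $\R\times\C$]
{Relative Fundamental Solutions of Heat Equations in $\R\times\C$:
A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

This article gives a short route to the pointwise heat kernel estimates of
Raich \cite{Rai07}. The main theorem of that paper cannot be proved
unconditionally, because it is false as printed. The error is inherited from an
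estimate that it quotes from \cite{Rai06}. We derive the printed theorem, word
for word, from the quoted estimate, and we determine when the two are true. We
then replace the quoted estimate by a correct one, proved here, and the same
derivation yields the corrected theorem.

Fix a subharmonic, nonharmonic polynomial $p:\C\to\R$ and a number $\tau>0$.
Write $z=x_1+ix_2$ and
\[
\Zb=\frac{\p}{\p\bar z}+\tau\frac{\p p}{\p\bar z},\qquad
Z=\frac{\p}{\p z}-\tau\frac{\p p}{\p z}.
\]
Both operators have their maximal domains in $L^2(\C)$. Cutting off and
mollifying shows that $C_c^\infty(\C)$ is a core for each, so $\Zb^*=-Z$. The
operators $\Box=-\Zb Z$ and $\Boxw=-Z\Zb$ are self-adjoint and nonnegative, and
their semigroups solve the heat equations
\[
\frac{\p u}{\p s}+\Box u=0
\qquad\text{and}\qquad
\frac{\p\tilde u}{\p s}+\Boxw\tilde u=0 .
\]
Let $S$ be the Szeg\H o projection, the orthogonal projection onto the null
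space of $\Zb$. We denote the kernels of $e^{-s\Box}$, $e^{-s\Boxw}$ and $S$
with respect to Lebesgue measure $dA$ by $H(s,z,w)$, $\Hw(s,z,w)$ and $S(z,w)$.
The relative heat kernel $\Gw=\Hw-S$ is the kernel of $e^{-s\Boxw}(I-S)$.

\subsection{Background}
Christ \cite{Chr91} proved that the kernels of $\Box^{-1}$ and $S$ decay
exponentially in a metric $\rho$ determined by $\triangle p$. Kurata
\cite{Kur00} estimated heat kernels for a class of magnetic Schr\"odinger
operators containing $\Box$, with a time decay that is exponential in a
fractional power of $s$. Raich \cite{Rai06} stated a stronger bound for $H$ and
its derivatives, and in \cite{Rai07} he deduced bounds for $\Hw$ and $\Gw$ from
it. That deduction composes $H$ with a singular solution operator for $\Zb$. It
needs cancellation conditions, the operator calculus used in \cite{Rai06},
finite propagation speed, resolvent bounds, and a further argument for
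derivatives. The extension in \cite{Rai12} builds on these results. For the
related $\Box_b$-heat kernel, Street \cite{Str09} simplified the work of Nagel
and Stein \cite{NS01} by means of the wave equation and known estimates for the
relative inverse of $\Box_b$.

Our proof avoids all of this machinery. Its ingredients are known, and we
credit them here. The relation $\Zb e^{-s\Boxw}=e^{-s\Box}\Zb$ is also the
starting point of \cite{Rai07}. Writing $\Gw$ as a time integral over
$(s,\infty)$ is the device used for Bergman kernels by Dai, Liu and Ma
\cite{DLM06} and by Ma and Marinescu \cite{MM15}, and this is the closest
antecedent of Section \ref{sec:transfer}. The vanishing of a heat kernel off the
diagonal at $s=0$ is exploited in \cite{NS01}. Section \ref{sec:H} combines a
Fefferman--Phong inequality \cite{Fef83,Chr91} with the exponential weights of
Agmon \cite{Agm82} and Davies \cite{Dav87}. Our second counterexample adapts the
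use of complex zeros of a Laplace transform by Christ and Geller \cite{CG92};
see also \cite{Chr13}.

\subsection{Refinement of the Problem and a Discussion of the Exponents}
There is a natural length scale $\mu(z)$ at each point, and $\Box$ controls the
potential $\mu^{-2}$. The estimates of \cite{Rai06,Rai07} contain the factors
$e^{-cs/\mu(z)^2}$ and $e^{-c|z-w|/\mu(z)}$. These charge for elapsed time and
for distance at the rates that apply at $z$. Heat can, however, move to a region
where $\mu$ is larger and both rates are lower. The correction consists of
minimizing over such detours. A similar competition appears in the estimates for
confining potentials in \cite{BK23}.

\section{Definitions and Principal Results}

Let $d=\deg p$, and put
\[
A_{jk}(z)=\frac{\tau}{j!\,k!}\frac{\p^{j+k}p}{\p z^j\p\bar z^k}(z),\qquad
\frac1{\mu(z)}=\max_{j,k\ge1}|A_{jk}(z)|^{\frac1{j+k}} .
\]
The function $\mu$ is positive and continuous. It is denoted $\mu_p(z,1/\tau)$
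in \cite{Rai07}. Define
\[
\rho(z,w)=\inf_\gamma\int_\gamma\frac{|d\zeta|}{\mu(\zeta)},\qquad
\sigma(s,z)=\inf_{y\in\C}\Big\{\rho(z,y)+\frac{s}{\mu(y)^2}\Big\},
\]
where $\gamma$ ranges over piecewise $C^1$ curves from $z$ to $w$. Then
$\sigma$ is nondecreasing in $s$, and
\begin{equation}\label{eq:sigma}
0\le\sigma(s,z)\le\frac{s}{\mu(z)^2},\qquad
|\sigma(s,z)-\sigma(s,w)|\le\rho(z,w).
\end{equation}
We consider two pairs of exponents $(a,\delta)$, the \emph{printed} pair
$(a_0,\delta_0)$ and the \emph{corrected} pair $(a_1,\delta_1)$:
\begin{align*}
a_0&=\frac s{\mu(z)^2}+\frac s{\mu(w)^2},&
\delta_0&=\frac{|z-w|}{\mu(z)}+\frac{|z-w|}{\mu(w)},\\
a_1&=\sigma(s,z)+\sigma(s,w),&
\delta_1&=\rho(z,w).
\end{align*}

In the variable $w$ we use $\Wb=\frac\p{\p\bar w}-\tau\frac{\p p}{\p\bar w}$ and
$W=\frac\p{\p w}+\tau\frac{\p p}{\p w}$, the complex conjugates of $Z$ and
$\Zb$. The symbol $Y^\alpha$ stands for any product of $|\alpha|$ factors taken
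from $Z_z,\Zb_z,W_w,\Wb_w$. The estimates at issue, for $s>0$, $z,w\in\C$ and
$n\ge0$, are
\begin{align}
|\p_s^nY^\alpha H|&\le\frac{C}{s^{1+n+|\alpha|/2}}\,
 e^{-c|z-w|^2/s}\,e^{-ca}\,e^{-c\delta},\tag{H}\label{H}\\
|Y^\alpha\Hw|&\le Ce^{-c|z-w|^2/s}
 \max\Big\{\frac{e^{-ca}}{s^{1+|\alpha|/2}},\
 \frac{e^{-c\delta}}{\mu(w)^{2+|\alpha|}}\Big\},\tag{A}\label{A}\\
|Y^\alpha\Gw|&\le Ce^{-ca}
 \max\Big\{\frac{e^{-c|z-w|^2/s}}{s^{1+|\alpha|/2}},\
 \frac{e^{-c\delta}}{\mu(w)^{2+|\alpha|}}\Big\},\tag{B}\label{B}
\end{align}
and, whenever $\p_s^nY^\alpha S=0$ (in particular whenever $n\ge1$),
\begin{equation}
|\p_s^nY^\alpha\Hw|=|\p_s^nY^\alpha\Gw|
\le\frac{C}{s^{1+n+|\alpha|/2}}\,e^{-c|z-w|^2/s}\,e^{-ca}.\tag{C}\label{C}
\end{equation}

With the printed pair, \eqref{A} and \eqref{C} form Theorem 2.1 of \cite{Rai07},
and \eqref{B} and \eqref{C} form its Theorem 2.2. Estimate \eqref{H} is the
input, Theorem 1 of \cite{Rai06}. It is stated there without $e^{-c\delta_0}$,
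but $\delta_0\le|z-w|^2/s+a_0$, so that factor can be inserted by decreasing $c$.

\begin{thm}\label{thm:main}
For every $p$ and $\tau>0$, the estimates \eqref{H}, \eqref{A}, \eqref{B} and
\eqref{C} hold with the corrected pair. The constant $c>0$ depends only on $d$,
and $C$ depends only on $d$, $n$ and $|\alpha|$.
\end{thm}

The passage from $\Box$ to $\Boxw$ works equally well for both pairs.

\begin{thm}\label{thm:transfer}
Let $(a,\delta)$ be the printed pair or the corrected pair. If \eqref{H} holds
for all $n$ and $\alpha$, then so do \eqref{A}, \eqref{B} and \eqref{C}. The new
$c$ is a fixed fraction of the old one, and the new $C$ depends only on $d$, $n$,
$|\alpha|$ and the constants in \eqref{H}.
\end{thm}

Thus the printed theorems follow, at full strength, from the input used in
\cite{Rai07}. The next result shows that the exponents must nevertheless be
changed.

\begin{thm}\label{thm:false}
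Consider the estimates with the printed pair.
\begin{enumerate}
\item[(a)] If $\triangle p$ is constant, all four hold.
\item[(b)] If $\triangle p$ is not constant, each of \eqref{H}, \eqref{B} and
\eqref{C} fails for every $\tau>0$, even if $c$ and $C$ may depend on $p$ and
$\tau$.
\item[(c)] If $p=x_1^4$ and $\tau=1$, then \eqref{A} fails too, already for
$|\alpha|=0$.
\end{enumerate}
\end{thm}

For some other weights, including $|z|^{2m}$, the printed form of \eqref{A}
survives; see Remark \ref{rem:radial}. We do not claim that the corrected
exponents are optimal for each $p$.

Replacing $p$ by $\tau p$, we assume from now on that $\tau=1$. We write
$f\les g$ if $f\le Cg$ with $C$ as in Theorem \ref{thm:main} (or, in Section
\ref{sec:transfer}, as in Theorem \ref{thm:transfer}), and $f\sim g$ if
$f\les g\les f$. The constant $c$ may decrease from line to line. The disk with
center $z$ and radius $r$ is $D(z,r)$, and $\|\cdot\|$ is the $L^2(\C)$ norm or
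the corresponding operator norm.

\section{Size Functions and Interior Estimates}

\begin{lem}\label{lem:size}
\textup{(a)} If $|x-z|\le\mu(z)$, then $\mu(x)\sim\mu(z)$ and $\rho(x,z)\les1$.

\textup{(b)} For all $s>0$ and $z\in\C$, we have
$s/\mu(z)^2\les(1+\sigma(s,z))^{d-1}$.
\end{lem}

\begin{proof}
Expanding $A_{jk}$ about $x$ gives, for $j,k\ge1$,
\[
|A_{jk}(z)|\les\mu(x)^{-j-k}\big(1+|x-z|/\mu(x)\big)^{d-j-k}.
\]
Since $j+k\ge2$, taking roots yields
\begin{equation}\label{eq:mu1}
\mu(x)\les\mu(z)\big(1+|x-z|/\mu(x)\big)^{d/2-1}.
\end{equation}
If $|x-z|\le\mu(x)$, this says $\mu(x)\les\mu(z)$. Otherwise it says
$\mu(x)^{d/2}\les\mu(z)|x-z|^{d/2-1}$. In both cases
\begin{equation}\label{eq:mu2}
\mu(x)\les\mu(z)\big(1+|x-z|/\mu(z)\big)^{1-2/d}.
\end{equation}
For $|x-z|\le\mu(z)$, \eqref{eq:mu2} gives $\mu(x)\les\mu(z)$, and
\eqref{eq:mu1} with the points exchanged gives the reverse. Integrating $1/\mu$
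along the segment from $z$ to $x$ completes (a).

Parametrize a curve from $z$ to $y$ by arc length. Then \eqref{eq:mu2} shows
\[
1+\rho(z,y)\ges1+\int_0^{|z-y|/\mu(z)}(1+t)^{2/d-1}\,dt
\ges\big(1+|z-y|/\mu(z)\big)^{2/d}.
\]
By \eqref{eq:mu2} again, $\mu(y)\les\mu(z)(1+\rho(z,y))^{d/2-1}$. Hence
\[
\frac{s}{\mu(z)^2}\les(1+\rho(z,y))^{d-2}\frac s{\mu(y)^2}
\le\Big(1+\rho(z,y)+\frac s{\mu(y)^2}\Big)^{d-1},
\]
and the infimum over $y$ gives (b).
\end{proof}

We use the classical interior regularity theorem (see, e.g., \cite{Fri64}) in
the following form. Suppose $P=\p_t-\frac14\triangle+b\cdot\nabla+b_0$ has smooth
complex coefficients on a cylinder $Q$. Then distributional solutions of $Pv=0$
are smooth, and each derivative of $v$ at the center of $Q$ is at most
$C\|v\|_{L^2(Q)}$. Here $C$ depends only on $Q$, the order of the derivative, and
bounds for finitely many derivatives of the coefficients.

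Let $L$ be $\Box$ or $\Boxw$, and let $K$ be the Schwartz kernel of $e^{-sL}$.
It satisfies $(2\p_s+L_z+\bar L_w)K=0$, where $\bar L$ is the complex conjugate
of $L$. So $K$ is smooth for $s>0$, and the same argument applies to $S(z,w)$.
Self-adjointness gives $\overline{K(s,z,w)}=K(s,w,z)$.

\begin{lem}\label{lem:interior}
Let $r=\min\{\sqrt s/2,\mu(z),\mu(w)\}$, and let
\[
M=\sup_{|t-s|\le s/2}\big\|1_{D(z,r)}\,e^{-tL}\,1_{D(w,r)}\big\|.
\]
Then $|\p_s^nY^\alpha K(s,z,w)|\les r^{-2-2n-|\alpha|}M$.
\end{lem}

\begin{proof}
Suppose $r\le\mu(x)$ and $(\p_t+L)u=0$ on $\{|t-t_0|<r^2\}\times D(x,r)$. We
claim that, for any product $Y^\beta$ of the operators $Z$ and $\Zb$,
\begin{equation}\label{eq:local}
|\p_t^nY^\beta u(t_0,x)|\les r^{-1-2n-|\beta|}
\sup_{|t-t_0|<r^2}\|u(t)\|_{L^2(D(x,r))}.
\end{equation}
Write $p(x+r\zeta)=\Rre F(\zeta)+q(\zeta)$, where $F$ is a holomorphic polynomial
and $q=\sum_{j,k\ge1}A_{jk}(x)r^{j+k}\zeta^j\bar\zeta^k$. Put
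\[
v(t,\zeta)=e^{-i\Imm F(\zeta)}\,u(t_0+r^2t,\,x+r\zeta).
\]
This substitution turns $rZ$ and $r\Zb$ into $\p_\zeta-q_\zeta$ and
$\p_{\bar\zeta}+q_{\bar\zeta}$. All coefficients of $q$ have modulus at most
$1$, so the interior estimate for $v$ on $(-1,1)\times D(0,1)$ is uniform.
Scaling back gives \eqref{eq:local}.

Now write $Y^\alpha=Y_w^\gamma Y_z^\beta$. For $|t-s|<r^2$, apply
\eqref{eq:local} at $(t,z)$ to the solutions with initial data
$f\in C_c^\infty(D(w,r))$. The times involved lie within $2r^2\le s/2$ of $s$, so
by duality
\[
\|\p_t^nY_z^\beta K(t,z,\cdot)\|_{L^2(D(w,r))}\les r^{-1-2n-|\beta|}M .
\]
The complex conjugate of $(t,y)\mapsto\p_t^nY_z^\beta K(t,z,y)$ also solves
$(\p_t+L)u=0$. Applying \eqref{eq:local} to it at $(s,w)$ proves the lemma.
\end{proof}

\section{Estimating $\Hw(s,z,w)$ and $\Gw(s,z,w)$}\label{sec:transfer}

The polar decomposition of $\Zb$ gives $\Zb e^{-s\Boxw}f=e^{-s\Box}\Zb f$ for
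$f\in\Dom\Zb$. Hence $\p_se^{-s\Boxw}f=Ze^{-s\Box}\Zb f$. Taking
$f\in C_c^\infty(\C)$ and integrating by parts in $w$, we obtain
\begin{equation}\label{eq:key}
\p_s\Hw=\p_s\Gw=-Z_z\Wb_wH .
\end{equation}
We integrate this identity forward from $0$ for $\Hw$, and backward from
$\infty$ for $\Gw$.

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
We need only two properties of the exponents. First, $a$ is nondecreasing in
$s$. Second, by Lemma \ref{lem:size}(a) and \eqref{eq:sigma},
\begin{equation}\label{eq:near}
a+\delta\les1\qquad\text{if }|z-w|\le\mu(w)\text{ and }s\le\mu(w)^2 .
\end{equation}

For $n\ge1$, \eqref{C} is immediate from \eqref{eq:key} and \eqref{H}. For the
rest, set
\[
R=|z-w|,\quad N=1+\tfrac12|\alpha|,\quad
h(t)=Y^\alpha\Hw(t,z,w),\quad g(t)=Y^\alpha\Gw(t,z,w),
\]
and write $a(t)$ for $a(t,z,w)$. By \eqref{eq:key} and \eqref{H},
\[
h'=g',\qquad |h'(t)|\les t^{-1-N}e^{-c(R^2/t+a(t)+\delta)} .
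\]
It follows that $g(t)$ converges as $t\to\infty$, locally uniformly in $(z,w)$.
Likewise $h(t)$ converges as $t\to0$, locally uniformly on $\{z\ne w\}$. Both
limits are zero. To see this, test against $f_1(z)f_2(w)$ with
$f_1,f_2\in C_c^\infty(\C)$, taking disjoint supports in the second case. Move
$Y^\alpha$ onto the test functions, and use the strong limits
$e^{-t\Boxw}(I-S)\to0$ and $e^{-t\Boxw}\to I$.

Thus $g(s)=-\int_s^\infty h'$, and $h(s)=\int_0^sh'$ if $R>0$. Since
$\int_0^\infty t^{-1-N}e^{-cR^2/t}\,dt=\Gamma(N)(cR^2)^{-N}$, we get
\begin{align}
|g(s)|&\les\max\{s,R^2\}^{-N}e^{-c(a(s)+\delta)},\label{eq:g}\\
|h(s)|&\les R^{-2N}e^{-c(R^2/s+\delta)}\qquad(R>0).\label{eq:h}
\end{align}
In \eqref{eq:h} we used $e^{-cR^2/t}\le e^{-cR^2/2s}e^{-cR^2/2t}$ for $t\le s$.

If $R\ge\mu(w)$, then \eqref{eq:h} and \eqref{eq:g} give \eqref{A} and
\eqref{B}, with the second entry of each maximum.

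Suppose $R\le\mu(w)$, and put $s_0=\mu(w)^2$. Then $\mu(z)\sim\mu(w)$ and
$\delta\les1$. We claim that
\begin{equation}\label{eq:hnear}
|h(s)|\les\min\{s,s_0\}^{-N}e^{-cR^2/s}.
\end{equation}
For $R^2>s$ this follows from \eqref{eq:h}. For $R^2\le s$ it follows from
Lemma \ref{lem:interior}, where $M\le1$ because $e^{-t\Boxw}$ is a contraction.
By \eqref{eq:near}, \eqref{eq:hnear} gives \eqref{A}, with the first entry if
$s\le s_0$ and the second if $s\ge s_0$. For $s\ge s_0$, \eqref{B} follows from
\eqref{eq:g}. For $s\le s_0$ we use that $g-h$ is constant:
\[
|g(s)|\le|h(s)|+|h(s_0)|+|g(s_0)|\les s^{-N}e^{-cR^2/s}+s_0^{-N}.
\]
In view of \eqref{eq:near}, this is \eqref{B}.

Finally, if $Y^\alpha S=0$, then $g=h$. Estimate \eqref{C} with $n=0$ follows
from \eqref{eq:g} when $R^2\le s$, and from the geometric mean of \eqref{eq:g}
and \eqref{eq:h} when $R^2>s$.
\end{proof}

\section{Off-diagonal Estimates of $H(s,z,w)$}\label{sec:H}

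It remains to prove \eqref{H} with the corrected pair.

\subsection{A coercive estimate}

\begin{lem}\label{lem:coercive}
There is $\kappa=\kappa(d)>0$ such that $\|Zu\|^2\ge\kappa\|u/\mu\|^2$ for all
$u\in\Dom Z$.
\end{lem}

\begin{proof}
By density and Fatou's lemma we may assume $u\in C_c^\infty(\C)$. Put
\[
X_1=Z+\Zb=\p_{x_1}+ip_{x_2},\qquad X_2=i(Z-\Zb)=\p_{x_2}-ip_{x_1},
\]
and $v=|u|$. Since $\p_{x_j}|u|^2=2\Rre(\bar uX_ju)$, we have
$|\p_{x_j}v|\le|X_ju|$ almost everywhere. The parallelogram law and the identity
$\Box-\Boxw=\frac12\triangle p$ give
\begin{equation}\label{eq:dia}
4\|Zu\|^2=\|X_1u\|^2+\|X_2u\|^2+\int\triangle p\,|u|^2
\ge\int\big(|\nabla v|^2+\triangle p\,v^2\big).
\end{equation}

Fix $x$. The polynomial $b(\zeta)=\mu(x)^2(\triangle p)(x+\mu(x)\zeta)$ is
nonnegative, and by the definition of $\mu$ its largest coefficient has modulus
$\sim1$. Norms on polynomials of bounded degree are equivalent, so
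$\int_Db\sim\sup_Db\sim1$ on the unit disk $D$. If $f\in H^1(D)$ is real with
mean $f_0$, then Poincar\'e's inequality gives
\[
f_0^2\les\int_Dbf_0^2\les\int_Dbf^2+\int_D(f-f_0)^2
\les\int_D\big(bf^2+|\nabla f|^2\big).
\]
The same bound therefore holds for $\int_Df^2$. After rescaling,
\[
\mu(x)^{-2}\int_{D(x,\mu(x))}v^2
\les\int_{D(x,\mu(x))}\big(|\nabla v|^2+\triangle p\,v^2\big).
\]
Integrate this against $\mu(x)^{-2}dA(x)$. By Lemma \ref{lem:size}(a), the set
$\{x:|x-y|<\mu(x)\}$ lies between two disks about $y$ of radius $\sim\mu(y)$,
and $\mu(x)\sim\mu(y)$ on it. Fubini's theorem and \eqref{eq:dia} finish the
proof.
\end{proof}

\subsection{An exponential weight}
Fix $s>0$ and $w\in\C$, and let $\ep=\min\{1/5,\kappa/2\}$. For $0\le t\le2s$
and $x\in\C$, define
\[
\phi(t,x)=\ep\Big(\frac{|x-w|^2}{s+t}+\rho(x,w)+\frac ts\,\sigma(s,x)\Big).
\]

\begin{prop}\label{prop:weight}
If $f\in L^2(\C)$ has compact support and $0\le t\le2s$, then
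$\|e^{\phi(t)}e^{-t\Box}f\|\le\|e^{\phi(0)}f\|$.
\end{prop}

\begin{proof}
By \eqref{eq:sigma}, $\rho(\cdot,w)$ and $\sigma(s,\cdot)$ are locally Lipschitz,
with gradients bounded by $1/\mu$. With $\ell=|x-w|/(s+t)$, we have almost
everywhere
\[
\p_t\phi\le\ep(\mu^{-2}-\ell^2),\qquad
\tfrac14|\nabla\phi|^2\le\tfrac14\ep^2(2\ell+3/\mu)^2
\le\ep^2\big(2\ell^2+\tfrac92\mu^{-2}\big).
\]
Hence $\p_t\phi+\frac14|\nabla\phi|^2\le\kappa\mu^{-2}$. The truncation
$\psi=\min\{\phi,k\}$ satisfies the same inequality. It equals $k$ for large
$|x|$, so it is bounded and Lipschitz, and multiplication by $e^{\psi}$
preserves $\Dom Z$.

Let $u=e^{-t\Box}f$ and $v=e^\psi u$. Since $\Box=Z^*Z$,
\[
\Rre(\Box u,e^{2\psi}u)=\Rre(Zv-\psi_zv,\,Zv+\psi_zv)
=\|Zv\|^2-\tfrac14\int|\nabla\psi|^2|v|^2 .
\]
The function $\|v(t)\|^2$ is continuous on $[0,2s]$ and locally Lipschitz for
$t>0$. By Lemma \ref{lem:coercive}, for almost every $t$,
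\[
\frac12\frac{d}{dt}\|v\|^2
=\int\big(\p_t\psi+\tfrac14|\nabla\psi|^2\big)|v|^2-\|Zv\|^2\le0 .
\]
Integrate in $t$ and let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $E=|z-w|^2/s+a_1+\delta_1$, and let $r$ and $M$ be as in Lemma
\ref{lem:interior} with $L=\Box$. By Lemma \ref{lem:size}(a), $\phi(0,x)\les1$ on
$D(w,r)$. For $x\in D(z,r)$ we have $|x-z|^2\le s$ and $\rho(x,z)\les1$. So, for
$|t-s|\le s/2$, two uses of \eqref{eq:sigma} give
\[
\phi(t,x)\ge c\Big(\frac{|z-w|^2}s+\rho(z,w)+\sigma(s,z)\Big)-C
\ge\frac c2E-C .
\]
Proposition \ref{prop:weight} now yields $M\les e^{-cE}$. Lemma
\ref{lem:size}(b) gives $r^{-2}\les s^{-1}(1+E)^{d-1}$. By Lemma
\ref{lem:interior},
\[
|\p_s^nY^\alpha H|\les
\Big(\frac{(1+E)^{d-1}}{s}\Big)^{1+n+|\alpha|/2}e^{-cE}
\les\frac{e^{-cE/2}}{s^{1+n+|\alpha|/2}} .
\]
This is \eqref{H}, and Theorem \ref{thm:transfer} gives \eqref{A}, \eqref{B} and
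\eqref{C}.
\end{proof}

\begin{rem}\label{rem:radial}
The proof of \eqref{A} in Section \ref{sec:transfer} does not use the factor
$e^{-ca}$ in \eqref{H}. So \eqref{A} holds as printed whenever
$\delta_0\les1+\rho$. This is the case for $p=|z|^{2m}$, and by dilation it is
uniform in $\tau$. Indeed, $1/\mu(z)\sim(1+|z|)^{m-1}$. If $|z|\ge|w|$, every
curve from $z$ to $w$ begins with an arc of length $|z-w|/4\le|z|/2$, and on
this arc $1/\mu\ges1/\mu(z)\ges1/\mu(w)$.
\end{rem}

\section{Proof of Theorem \ref{thm:false}}

\begin{proof}[Proof of \textup{(a)}]
If $\triangle p$ is constant, so is $\mu$. Then $a_1=a_0$ and
$\delta_1=\delta_0/2$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
Since $\Boxw\ne0$, its spectral projection for $[1/\lambda,\lambda]$ is nonzero
for some $\lambda>1$. Let $f$ be a unit vector in the range of this projection.
The function $v(t,\cdot)=\cosh(t\Boxw^{1/2})f$ solves $(\p_t^2-\Boxw)v=0$ on
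$\R\times\C$, an elliptic equation with polynomial coefficients. Solutions of
elliptic equations with real-analytic coefficients are real analytic
\cite[Theorem 8.6.1]{Hor}. Thus $f=v(0,\cdot)$ is real analytic, and it vanishes
on no open set.

The spectral theorem gives
$(e^{-s\Boxw}(I-S)\chi,\chi)\ge e^{-\lambda s}|(\chi,f)|^2$ for all
$\chi\in C_c^\infty(\C)$. Letting $\chi$ tend to the point mass at $z$, we find
\begin{equation}\label{eq:lower}
\Gw(s,z,z)\ge e^{-\lambda s}|f(z)|^2 .
\end{equation}

On the other hand, the printed form of \eqref{B} implies
\begin{equation}\label{eq:upper}
\Gw(s,z,z)\le C_z\,e^{-2cs/\mu(z)^2}\qquad(s\ge1).
\end{equation}
So does the printed form of \eqref{C}: take $n=1$ and integrate over
$(s,\infty)$, noting that $\Gw\to0$ pointwise by \eqref{eq:g} for the corrected
pair. The printed form of \eqref{H} implies \eqref{B}, and hence
\eqref{eq:upper} as well.

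If $\triangle p$ is not constant, then $\mu^{-2}\ge\frac14\triangle p$ is
unbounded. The open set $\{2c\mu^{-2}>\lambda\}$ is therefore nonempty, and it
contains a point $z$ with $f(z)\ne0$. At this point \eqref{eq:lower} contradicts
\eqref{eq:upper} as $s\to\infty$.
\end{proof}

\begin{proof}[Proof of \textup{(c)}]
We use Nagel's computation of the Szeg\H o kernel \cite{Nag86}. The Fourier
transform in $x_2$ turns $\Zb$ into $\frac12(\p_{x_1}-\eta+4x_1^3)$. For each
$\eta\in\R$, the null space of this operator is spanned by
$e^{\eta x_1-x_1^4}$, whose squared norm is
\[
J(\eta)=\int_\R e^{2\eta t-2t^4}\,dt .
\]
The function $J$ is entire and satisfies $|J(\eta)|\le Ce^{C|\eta|^{4/3}}$. On
the real axis it grows faster than any exponential. Projecting onto the null
space for each $\eta$ gives
\begin{equation}\label{eq:tube}
S(x_1+ix_2,\,x_1)=\frac{e^{-2x_1^4}}{2\pi}
\int_\R e^{i\eta x_2}\,\frac{e^{2\eta x_1}}{J(\eta)}\,d\eta .
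\end{equation}

Assume the printed form of \eqref{A} with $|\alpha|=0$, and let $s\to\infty$.
Since $\Gw\to0$ pointwise and $\mu(x_1)^{-2}\ge A_{11}(x_1)=3x_1^2$, we obtain
\[
|S(x_1+ix_2,\,x_1)|\le C_{x_1}e^{-c|x_1||x_2|},
\]
with $c$ independent of $x_1$. By Fourier inversion in \eqref{eq:tube},
$e^{2\eta x_1}/J(\eta)$ extends holomorphically to the strip
$|\Imm\eta|<c|x_1|$. Hence $J$ has no zeros in that strip. As $x_1$ is arbitrary,
$J$ has no zeros at all. Its order is less than $2$, so Hadamard's theorem gives
$J(\eta)=e^{c_0+c_1\eta}$. This contradicts its growth on the real axis.
\end{proof}

\begin{thebibliography}{DLM06}

\bibitem[Agm82]{Agm82} S. Agmon, \emph{Lectures on Exponential Decay of Solutions
of Second-Order Elliptic Equations}, Princeton Univ. Press, 1982.

\bibitem[BK23]{BK23} M. Baraniewicz and K. Kaleta, Integral kernels of
Schr\"odinger semigroups with nonnegative locally bounded potentials,
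arXiv:2302.13886.

\bibitem[Chr91]{Chr91} M. Christ, On the $\bar\p$ equation in weighted $L^2$
norms in $\C^1$, \emph{J. Geom. Anal.} 1 (1991), 193--230.

\bibitem[Chr13]{Chr13} M. Christ, Off-diagonal decay of Bergman kernels: on a
conjecture of Zelditch, arXiv:1308.5644.

\bibitem[CG92]{CG92} M. Christ and D. Geller, Counterexamples to analytic
hypoellipticity for domains of finite type, \emph{Ann. of Math.} 135 (1992),
551--566.

\bibitem[DLM06]{DLM06} X. Dai, K. Liu and X. Ma, On the asymptotic expansion of
Bergman kernel, \emph{J. Differential Geom.} 72 (2006), 1--41.

\bibitem[Dav87]{Dav87} E. B. Davies, Explicit constants for Gaussian upper bounds
on heat kernels, \emph{Amer. J. Math.} 109 (1987), 319--333.

\bibitem[Fef83]{Fef83} C. Fefferman, The uncertainty principle, \emph{Bull. Amer.
Math. Soc.} 9 (1983), 129--206.

\bibitem[Fri64]{Fri64} A. Friedman, \emph{Partial Differential Equations of
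Parabolic Type}, Prentice-Hall, 1964.

\bibitem[H\"or83]{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial
Differential Operators I}, Springer, 1983.

\bibitem[Kur00]{Kur00} K. Kurata, An estimate on the heat kernel of magnetic
Schr\"odinger operators and uniformly elliptic operators with non-negative
potentials, \emph{J. London Math. Soc.} 62 (2000), 885--903.

\bibitem[MM15]{MM15} X. Ma and G. Marinescu, Exponential estimate for the
asymptotics of Bergman kernels, \emph{Math. Ann.} 362 (2015), 1327--1347.

\bibitem[Nag86]{Nag86} A. Nagel, Vector fields and nonisotropic metrics, in
\emph{Beijing Lectures in Harmonic Analysis}, Princeton Univ. Press, 1986.

\bibitem[NS01]{NS01} A. Nagel and E. M. Stein, The $\Box_b$-heat equation on
pseudoconvex manifolds of finite type in $\C^2$, \emph{Math. Z.} 238 (2001),
37--88.

\bibitem[Rai06]{Rai06} A. Raich, Heat equations in $\R\times\C$, \emph{J. Funct.
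Anal.} 240 (2006), 1--35. Statements are cited from arXiv:math/0508571.

\bibitem[Rai07]{Rai07} A. Raich, Pointwise estimates for relative fundamental
solutions of heat equations in $\R\times\C$, \emph{Math. Z.} 256 (2007),
193--220. Statements are cited from arXiv:math/0605349.

\bibitem[Rai12]{Rai12} A. Raich, Heat equations and the weighted
$\bar\p$-problem, \emph{Commun. Pure Appl. Anal.} 11 (2012), 885--909.

\bibitem[Str09]{Str09} B. Street, The $\Box_b$ heat equation and multipliers via
the wave equation, \emph{Math. Z.} 263 (2009), 861--886.

\end{thebibliography}

\end{document}
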